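# Homotopy groups of $k$-equal and $k$-parabolic arrangement complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all homotopy groups, in terms of those of spheres, of the simply connected no-$k$-equal configuration spaces of $\mathbb R^d$ and of the simply connected complements of real $k$-parabolic arrangements. Each loop space is, integrally, an explicit product of loop spaces of spheres. For $d\ge2$ we show that the map forgetting a point, although not a fibration, has a wedge of spheres as its homotopy fibre. We deduce that the Taylor tower of immersions without $k$-fold points converges intrinsically in codimension at least two. For $k$-parabolic arrangements we also determine the integral cohomology ring with its Coxeter group action, as asked by Severs and White.

## 1. Introduction

Fix $k\ge3$. Let $M_d^{(k)}(n)\subset(\mathbb R^d)^n$ be the space of $n$-tuples in which no $k$ points coincide. For a finite real reflection group $W$, let $M_k(W)$ be the complement of the fixed spaces of the irreducible parabolic subgroups of rank $k-1$ [BSW]. Thus $M_k(S_n)\simeq M_1^{(k)}(n)$.

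### Previous results

Björner and Welker computed the homology of the $k$-equal manifolds [BW]. The cohomology ring was found by Baryshnikov for $d=1$ [Ba], by Yuzvinsky for $d=2$ [Yu], and by Dobrinskaya and Turchin for all $d$ [DT]. Severs and White [SW] showed that $H_*(M_k(W))$ is free and concentrated in degrees divisible by $k-2$, and computed the Betti numbers. They asked for the cohomology ring and the $W$-action.

Much less is known about homotopy groups. The spaces $M_3(W)$ are aspherical [Kh, DJS]. Kallel and Saihi treat a low range of degrees [KS]. Barcelo, Severs and White conjectured a description of $\pi_*M_k(W)$ by discrete homotopy groups, which Yamagata recently disproved [Ya].

The two standard tools for ordinary configuration spaces both fail here. Forgetting a point is not a fibration. Moreover, $M_d^{(3)}(n)$ is not formal for $d\ge2$ and $n\ge7$ [Mi, GL]. To my knowledge, even the ranks of the homotopy groups were not known in general.

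### New results

Put $q=z^{d-1}$ and define polynomials $\mu_n(z)$ by
$$\sum_{n\ge0}\mu_n(z)\frac{x^n}{n!}=e^x\Bigg(1+z^{k-3}\sum_{a\ge k}\binom{a-1}{k-1}\frac{(qx)^a}{a!}\Bigg)^{-1/q}.\tag{1}$$

**Theorem A.**

1. Let $d\ge1$, $k\ge3$ and $(d,k)\ne(1,3)$. Define $c_j$ by $\prod_{j\ge1}(1-z^j)^{c_j}=\mu_n(z)$. Then
$$\Omega M_d^{(k)}(n)\simeq\prod_{j\ge1}(\Omega S^{j+1})^{c_j},\qquad \pi_iM_d^{(k)}(n)\cong\bigoplus_{j\ge1}\pi_i(S^{j+1})^{c_j}.$$
2. Let $W$ be any finite Coxeter group, and let $\beta_i$ be the Betti numbers of $M_k(W)$. Define $\varphi_j$ by $\prod_{j\ge1}(1-t^j)^{\varphi_j}=\sum_i\beta_{i(k-2)}(-t)^i$. For $k\ge4$,
$$\Omega M_k(W)\simeq\prod_{j\ge1}(\Omega S^{j(k-3)+1})^{\varphi_j}.$$
For $k=3$, the $j$-th lower central series quotient of $\pi_1M_3(W)$ is free abelian of rank $\varphi_j$.

For example, the non-formal space $M_2^{(3)}(7)$ has
$$\mu_7=1-35z^2-105z^3-56z^4+105z^5+90z^6,$$
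so its fifth homotopy group is $\mathbb Z^{651}\oplus(\mathbb Z/2)^{140}$.

The next theorem replaces the Fadell–Neuwirth fibration [FN].

**Theorem B.** For $d\ge2$, the homotopy fibre of the forgetful map $M_d^{(k)}(n)\to M_d^{(k)}(n-1)$ is a wedge of spheres. The number of $(j+1)$-spheres is the coefficient of $z^j$ in $1-\mu_n/\mu_{n-1}$.

**Theorem C.** Let $d\ge2$, $n\ge k$ and $c=(n-1)(d-1)+k-2$. The cube $A\mapsto M_d^{(k)}(A)$ of forgetful maps, $A\subset[n]$, is $c$-cartesian and not $(c+1)$-cartesian.

Consequently, consider the manifold calculus tower for immersions without $k$-fold points of an $m$-manifold in $\mathbb R^d$, where $m<d$. Its map $T_n\to T_{n-1}$ is $\big(n(d-m-1)+k-d-1\big)$-connected. These connectivities tend to infinity when $d-m\ge2$.

Arone and Šarčević [AS1] call the last property *intrinsic convergence*. They proved it for the homological tower, assuming $d>(km+1)/(k-1)$ if $k\le d+1$ and $d>m+1$ otherwise. For the homotopical tower they treated the layers with $n\le2k-1$. Theorem C covers all layers. It does not identify the limit of the tower.

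For the last theorem, identify the simple reflections $S$ with the vertices of the Coxeter diagram, and order them linearly. For $I\subset S$, let $N(I)$ be the set of vertices outside $I$ adjacent to $I$, and put $N[I]=I\cup N(I)$. A *cluster* is a connected subset of $S$ with $k-2$ elements. Two clusters are *separated* if they are disjoint and non-adjacent. We write $B+s$ for $B\cup\{s\}$ and $B-s$ for $B\setminus\{s\}$.

**Theorem D.** The ring $H^*(M_k(W);\mathbb Z)$ is the graded-commutative ring with generators $y(w,C)$ of degree $k-2$, for $w\in W$ and $C$ a cluster, and the following relations.

- **(R1)** $y(ws,C)=y(w,C)$ for $s\notin N[C]$, and $y(ws,C)=-y(w,C)$ for $s\in C$.
- **(R2)** Let $B\subset T\subset S$ be such that, for each $s\in T\setminus B$, the set $B+s$ is a cluster and $T\subset N[B+s]$. Then
$$\sum_{s\in T\setminus B}(-1)^{\#\{x\in B\,:\,x<s\}}\sum_{z\in W_{S\setminus T}/W_{S\setminus N[B+s]}}y(wz,B+s)=0.$$
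- **(R3)** $y(w,C)\,y(w',C')=0$ unless $C,C'$ are separated and $wW_{S\setminus N(C)}\cap w'W_{S\setminus N(C')}\neq\emptyset$.

The group acts by $x\cdot y(w,C)=y(xw,C)$. Over every field, the cohomology algebras of $M_k(W)$ and $M_d^{(k)}(n)$, graded by word length in their generators, are Koszul.

### Method

Section 2 shows that a suitable quadratic Gröbner basis in cohomology forces a loop space decomposition, with no formality hypothesis. Sections 3 and 4 construct such bases.

The passage from Koszul algebras to loop space decompositions follows an idea of Basu and Basu [BB]; compare [V] for moment-angle complexes. The elimination argument is Lazard's, in the partially commutative form of Duchamp and Krob [DK]. Section 4 uses Davis's chamber filtration [D] and cubical cochains as in Cai [C]. Its generators generalize Baryshnikov's.

## 2. A criterion for loop space decompositions

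Let $X$ be connected, of the homotopy type of a finite complex, with torsion-free homology. Let $V$ be a finite totally ordered set. Order the commutative monomials in $V$ first by length, then lexicographically starting from the largest letter.

**Definition.** A *flag basis* for $X$ consists of classes $y_v\in H^{n_v}(X;\mathbb Z)$, for $v\in V$ and with $n_v\ge1$, and a flag complex $L$ with vertex set $V$, such that:

- **(G1)** The products $y_\sigma=\prod_{v\in\sigma}y_v$, for $\sigma\in L$ including $\emptyset$, form a basis of $H^*(X;\mathbb Z)$.
- **(G2)** If $u=v$ or $\{u,v\}\notin L$, then $y_uy_v$ is an integral combination of products $y_ay_b$, where $\{a,b\}$ is an edge of $L$ and $ab<uv$.

Since $L$ is flag, (G2) alone rewrites every monomial in the $y_v$ as a combination of the $y_\sigma$. For $Q\subset V$ put
$$\mu_Q(z)=\sum_{\sigma\in L,\ \sigma\subset Q}\ \prod_{v\in\sigma}(-z^{n_v-1}).$$

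**Lemma 2.1.** If $X$ has a flag basis and $\mathbb F$ is a field, then $A=H^*(X;\mathbb F)$ is Koszul for the length grading. The algebra $A^!=\operatorname{Ext}_A(\mathbb F,\mathbb F)$ has generators $\xi_v$ of degree $n_v-1$, and one relation
$$[\xi_a,\xi_b]=\text{a combination of words }\xi_u\xi_v\text{ with }uv>ab\tag{2}$$
for each edge $\{a,b\}$. Here brackets are graded commutators.

*Proof.* The relations (G2) are homogeneous in length, and by (G1) they present $A$ as a graded-commutative algebra. Filter $A$ by the monomial order. The associated graded algebra is graded-commutative with relations $y_v^2=0$, and $y_uy_v=0$ for non-edges. This algebra is Koszul [Fr], hence so is $A$ [PP, Ch. 4]. The relations of $A^!$ are obtained by transposing the multiplication $A_1\otimes A_1\to A_2$, and this gives (2). ∎

**Theorem 2.2.** Let $X$ be simply connected with a flag basis. Suppose there are $f_v\in\pi_{n_v}X$ with $\langle y_u,f_v\rangle=\delta_{uv}$. Write $V=V_1\sqcup\dots\sqcup V_p$, where no $V_i$ contains an edge of $L$.

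Then there are wedges $\Sigma_i$ of simply connected spheres and maps $\Sigma_i\to X$ such that the product map
$$\Omega\Sigma_p\times\dots\times\Omega\Sigma_1\longrightarrow\Omega X\tag{3}$$
is a homotopy equivalence. They have the following properties.

1. The spheres of $\Sigma_i$ satisfy $\sum z^{\dim-1}=1-\mu_{V_{\le i}}/\mu_{V_{<i}}$.
2. Each sphere of $\Sigma_i$ is mapped by a Whitehead product $[f_{u_1},[\dots,[f_{u_j},f_v]\dots]]$ with $j\ge0$, $v\in V_i$ and all $u_l\in V_{<i}$. The letters $u_1,\dots,u_j,v$ form a connected set in the graph of non-edges of $L$. The list of products depends only on the restriction of $L$ to $V_{\le i}$, and includes each $f_v$ with $v\in V_i$.

In particular, $\Omega X\simeq\prod_j(\Omega S^{j+1})^{c_j}$, where $\prod_j(1-z^j)^{c_j}=\mu_V(z)$.

*Proof.* **Step 1: loop homology.** Fix a field $\mathbb F$ and put $H=H_*(\Omega X;\mathbb F)$. Let $x_v\in H$ be the Hurewicz image of the adjoint of $f_v$.

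Filtering Adams's cobar construction by word length gives a multiplicative spectral sequence $\operatorname{Ext}_A(\mathbb F,\mathbb F)\Rightarrow H$, whose filtration is finite in each degree. By naturality with respect to $f_v$, the class $\xi_v$ is a permanent cycle and detects $\pm x_v$. The $\xi_v$ generate by Lemma 2.1, so the spectral sequence collapses.

Thus $\operatorname{gr}H=A^!$, and Koszul duality shows that $H$ has Poincaré series $1/\mu_V$. The $x_v$ generate $H$, and they satisfy (2) modulo words of length at least three.

The *content* of a word is its underlying commutative monomial. Filter $H$ by the spans of the words whose content is at least a given monomial. By the preceding paragraph, the associated graded algebra is a quotient of
$$U=\mathbb F\langle x_v:v\in V\rangle\big/\big([x_a,x_b]:\{a,b\}\text{ an edge of }L\big).$$
Therefore any family of polynomials, each homogeneous in content, that spans $U$ also spans $H$.

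**Step 2: elimination.** Fix $i$ and put $Q=V_{<i}$. A *trace* on $Q$ is a word in $Q$, up to interchanging consecutive letters that are joined in $L$. For $v\in V_i$, call a trace *$v$-reduced* if none of its representatives ends in a letter joined to $v$.

Choose a representative $u_1\cdots u_j$ of each $v$-reduced trace, including the empty one. Let $E_i$ be the family of all the brackets
$$[x_{u_1},[\dots,[x_{u_j},x_v]\dots]],\qquad v\in V_i.$$

For an arbitrary word in $Q$, the corresponding bracket in $U$ depends up to sign only on the trace. It vanishes if the trace is not $v$-reduced. So the subalgebra $\langle E_i\rangle$ generated by $E_i$ is stable under $[x_u,-]$ for $u\in Q$. Hence the subalgebra generated by $V_{\le i}$ is the product of $\langle E_i\rangle$ and the subalgebra generated by $Q$.

By induction, $U=\langle E_p\rangle\cdots\langle E_1\rangle$. By Step 1, the same holds in $H$.

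**Step 3: counting.** Traces on $Q$ have generating function $1/\mu_Q$ [CF]. Let $Q_v\subset Q$ be the set of letters joined to $v$. Every trace factors uniquely as a $v$-reduced trace followed by a trace on $Q_v$. So $E_i$ has generating function
$$\sum_{v\in V_i}z^{n_v-1}\frac{\mu_{Q_v}}{\mu_Q}=1-\frac{\mu_{V_{\le i}}}{\mu_Q}.$$
The equality holds because a face of $L$ has at most one vertex in $V_i$.

**Step 4: realization.** Give $\Sigma_i$ one sphere for each member of $E_i$, mapped to $X$ by the corresponding Whitehead product. In loop homology, Whitehead products become graded commutators up to sign. By the Bott–Samelson theorem and Step 2, the map (3) is surjective on homology. By Step 3, both sides have Poincaré series $1/\mu_V$.

So (3) is a homology isomorphism over every field, and hence over $\mathbb Z$. Both sides are simple spaces, so (3) is a homotopy equivalence.

If $u_1,\dots,u_j,v$ were disconnected in the graph of non-edges, the letters outside the component of $v$ could be moved to the end of $u_1\cdots u_j$. The trace would then not be $v$-reduced. This proves (2). The last assertion follows by applying Hilton's theorem to each $\Sigma_i$ and comparing Poincaré series. ∎

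There is a counterpart for fundamental groups. Its rational part is in the spirit of [PY].

**Proposition 2.3.** Suppose $X$ has a flag basis with all $n_v=1$, and let $\pi=\pi_1X$. Then $\gamma_j\pi/\gamma_{j+1}\pi$ is free abelian of rank $\varphi_j$, where $\prod_j(1-t^j)^{\varphi_j}=\sum_{\sigma\in L}(-t)^{|\sigma|}$.

*Proof.* Take the rational cobar construction of the reduced singular complex of $X$, modulo words of length at least $m$. Its $H_0$ is $\mathbb Q[\pi]/I^m$, where $I$ is the augmentation ideal.

In the length spectral sequence, the $E^2$-term in total degree $0$ is $\bigoplus_{l<m}A^!_l$. By Koszulness, the $E^2$-term in total degree $1$ is concentrated in length $m-1$, and so supports no differentials. Thus $\dim I^l/I^{l+1}=\dim A^!_l$.

Quillen's isomorphism $\operatorname{gr}\mathbb Q[\pi]\cong U(\operatorname{gr}\pi\otimes\mathbb Q)$ [Q] and the Poincaré–Birkhoff–Witt theorem now show that $\gamma_j\pi/\gamma_{j+1}\pi$ has rank $\varphi_j$.

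The relations (2) are integral Lie relations spanning the image of $H_2X\to\Lambda^2H_1X$, so they hold in $\operatorname{gr}\pi$. Filter $\operatorname{gr}\pi$ by content. The associated graded object is a quotient of the partially commutative Lie ring of $L$, whose degree $j$ part is free of rank $\varphi_j$ [DK]. So $\gamma_j\pi/\gamma_{j+1}\pi$ is generated by $\varphi_j$ elements. Since it has rank $\varphi_j$, it is free. ∎

## 3. No-$k$-equal spaces in dimension $d\ge2$

Write $M(n)=M_d^{(k)}(n)$. It is simply connected, since the removed subspaces have codimension $(k-1)d\ge4$. Let $\varepsilon_1,\varepsilon_2$ be the first two basis vectors of $\mathbb R^d$.

### 3.1. The cohomology ring

A *block* is a pair $P=(J,R)$ of disjoint subsets of $[n]$ with $|J|=k-1$ and $R\neq\emptyset$. Put $\operatorname{supp}P=J\cup R$ and $m(P)=\max\operatorname{supp}P$. Call $P$ *basic* if $m(P)\in R$. We write $P+c$ and $P-c$ for the results of adding $c$ to $R$ and deleting $c$ from $R$.

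Consider the closed submanifold of $M(n)$ on which the $x_j$, $j\in J$, have a common value $x_J$, and $x_i-x_J\in\mathbb R_{>0}\varepsilon_1$ for all $i\in R$. Let $y_P$ be its Poincaré dual. Its degree is
$$n_P=(|\operatorname{supp}P|-1)(d-1)+k-2.\tag{4}$$
For blocks $P,Q$ with disjoint supports, let $y_{P,Q}=\pm y_{Q,P}$ be dual to the submanifold given by the conditions of $P$ and $Q$ together with $x_{J_Q}-x_{J_P}\in\mathbb R_{>0}\varepsilon_1$.

We use the following results of Dobrinskaya and Turchin [DT, Proposition 3.9, Theorem 6.1, §7]. In their language, $y_P$ and $y_{P,Q}$ are trees with one and two square vertices.

- **(DT1)** The $y_P$ generate $H^*(M(n);\mathbb Z)$ as a ring. Additively it is free of total rank $\sum_t t!\,N_t$, where $N_t$ is the number of sets of $t$ basic blocks with pairwise disjoint supports.
- **(DT2)** The class $y_P$ is a combination of classes $y_{P'}$ with $P'$ basic and $\operatorname{supp}P'=\operatorname{supp}P$. The same holds for $y_{P,Q}$ with $Q$ fixed.
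- **(DT3)** If the supports of $P$ and $Q$ share at least two elements, then $y_Py_Q=0$. If they share exactly one element $c$, then
$$y_Py_Q=\pm y_{P-c,\,Q}\pm y_{P,\,Q-c}.$$
The first term is omitted if $c\in J_P$ or $R_P=\{c\}$, and likewise for the second.

### 3.2. A flag basis

Let $V$ be the set of basic blocks. Join $P$ and $Q$, where $m(P)<m(Q)$, if
$$\operatorname{supp}P\cap\operatorname{supp}Q\subset\{m(P)\}\cap R_Q.$$
Blocks with the same maximum are never joined. Let $L$ be the flag complex of this graph.

Order $V$ first by $m(P)$. Among blocks with the same maximum, a block is *smaller* if the sum of the elements of its support is *larger*. Break the remaining ties arbitrarily.

**Lemma 3.1.** Let $P$ be a block and $Q$ a basic block, with disjoint supports and $m(P)<m(Q)$. Then $y_{P,Q}$ is a combination of products $y_{P'}y_{Q'}$ over edges $\{P',Q'\}$ of $L$ with
$$m(P')<m(Q')=m(Q),\qquad \operatorname{supp}Q'\supset\operatorname{supp}Q\cup\{m(P)\}.$$

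*Proof.* Use induction on $|\operatorname{supp}P|$. By (DT2) we may assume that $P$ is basic. Put $m=m(P)$. Then $\{P,Q+m\}$ is an edge, and
$$y_Py_{Q+m}=\pm y_{P,Q}\pm y_{P-m,\,Q+m}.$$
The last term is either absent or covered by the induction hypothesis. ∎

**Proposition 3.2.** The classes $y_P$, $P\in V$, and the complex $L$ form a flag basis, and $\mu_V=\mu_n$.

*Proof.* We first check (G2). Let $P,Q\in V$ be unjoined, with $m(P)\le m(Q)$ and $y_Py_Q\ne0$. Their supports then share exactly one element $c$. We treat the two terms of (DT3) in turn.

If the term $y_{P-c,Q}$ is present, then $m(P-c)<m(Q)$. Lemma 3.1 expresses it by edge monomials whose letters are both smaller than $Q$.

Suppose the term $y_{P,Q-c}$ is present. If $m(P)=m(Q)$, the same argument applies with $P$ and $Q$ exchanged. Otherwise $c<m(P)$, because $c\in R_Q$ and the blocks are not joined. Apply Lemma 3.1 to $P$ and the basic block $Q-c$. Each resulting $Q'$ has support containing $(\operatorname{supp}Q\setminus\{c\})\cup\{m(P)\}$, which has a larger sum than $\operatorname{supp}Q$. So $P'<Q'<Q$. This proves (G2).

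Next we count faces. Let $\{P_1,\dots,P_t\}\in L$ have maxima $m_1<\dots<m_t$. Each $m_i$ lies in at most one later block, since two later blocks containing it would not be joined. Call the index of that block, if it exists, the *parent* of $i$. Deleting each $m_i$ from its parent block leaves $t$ basic blocks with disjoint supports.

Conversely, take $t$ basic blocks with disjoint supports, and choose for each $i$ either no parent or a parent $j>i$. Adding each $m_i$ to its parent block gives a face of $L$. There are $t!$ choices, so $L$ has $\sum_t t!\,N_t$ faces.

By (DT1), (DT2) and (G2), the $y_\sigma$ span a free abelian group of exactly this rank. This proves (G1).

Finally, an $a$-element set supports $\binom{a-1}{k-1}$ basic blocks. By (4), each has $z^{n_P-1}=z^{k-3}q^{a-1}$, and each choice of a parent contributes a further factor $q$. Put
$$\beta=z^{k-3}\sum_{a\ge k}\binom{a-1}{k-1}q^{a-1}\frac{x^a}{a!}.$$
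The exponential generating function of the polynomials $\mu_V$ is then
$$e^x\sum_{t\ge0}\frac{(-\beta)^t}{t!}\prod_{i=1}^{t-1}(1+iq)=e^x(1+q\beta)^{-1/q},$$
which is (1). ∎

### 3.3. Dual spherical classes

Define $e_i:M(n)\to M(n)$ by replacing $x_i$ with $\big(1+\sum_{j\ne i}|x_j|\big)\varepsilon_2$. These maps are idempotent. They commute up to a linear homotopy, since double collisions are allowed. So they act on $\pi_*M(n)$ as commuting idempotents.

If $i\in\operatorname{supp}Q$, the image of $e_i$ misses the submanifold defining $y_Q$, so $e_i^*y_Q=0$. If $i\notin\operatorname{supp}Q$, then $e_i^*y_Q=y_Q$.

**Lemma 3.3.** There are $f_P\in\pi_{n_P}M(n)$, for $P\in V$, with $\langle y_Q,f_P\rangle=\delta_{PQ}$ and
$$e_if_P=\begin{cases}0&\text{if }i\in\operatorname{supp}P,\\ f_P&\text{if }i\notin\operatorname{supp}P.\end{cases}\tag{5}$$

*Proof.* Let $P=(J,R)$, $m=m(P)$ and $T=(S^{d-1})^{R-m}$. Following [DT], define a map $S^{(k-1)d-1}\times T\to M(n)$ as follows.

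- The tuple $(x_j)_{j\in J+m}$ runs over the unit sphere of $\{\sum x_j=0\}$.
- For $i\in R-m$, the point $x_i$ runs over the sphere of radius $1+i$ about the origin.
- The remaining points are fixed, distinct and far away.

Take as base point $*$ of $S^{(k-1)d-1}$ a tuple of distinct points. The restriction of the map to $*\times T$ is null-homotopic: move the points $x_i$, $i\in R-m$, one at a time along straight lines to distinct fixed positions far away. Only double collisions occur.

So the map factors up to homotopy through $S^{(k-1)d-1}\wedge T_+$, which is a wedge of spheres. The image of the fundamental class is therefore represented by some $g_P\in\pi_{n_P}M(n)$.

Let $Q$ be a basic block with the same support as $P$. Its submanifold meets our cycle only if $J_Q\subset J+m$. Since $m\notin J_Q$, this forces $Q=P$, and in that case there is one transverse intersection point. Hence
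$$f_P=\pm\prod_{i\in\operatorname{supp}P}(1-e_i)\prod_{i\notin\operatorname{supp}P}e_i\;g_P$$
has the required properties. ∎

Proposition 3.2, Lemma 3.3 and Theorem 2.2 prove **Theorem A(1) for $d\ge2$**. Lemma 2.1 gives Koszulness for these spaces.

### 3.4. Proofs of Theorems B and C

Apply Theorem 2.2 with $V_i=\{P:m(P)=i\}$.

*Proof of Theorem B.* The projection $p:M(n)\to M(n-1)$ has a section $s$ with $sp=e_n$. Let $\Phi$ be its homotopy fibre. Because of the section, $\Phi$ is simply connected and $\Omega\Phi\times\Omega M(n-1)\to\Omega M(n)$ is an equivalence.

For $m(P)<n$ we have $f_P=s_*p_*f_P$, and the classes $p_*f_P$ are dual to the generators for $M(n-1)$. Comparing (3) for $n$ and for $n-1$ shows that $\Omega\Sigma_n\times\Omega M(n-1)\to\Omega M(n)$ is also an equivalence. In both equivalences the second factor is mapped by $\Omega s$.

By (5), $p_*f_P=0$ for $P\in V_n$. So $\Sigma_n\to M(n)$ lifts to $\Phi$. The two product decompositions show that the lift is an isomorphism on homotopy groups. The spheres are counted by Theorem 2.2(1). ∎

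*Proof of Theorem C.* Applying Hilton's theorem to (3) gives
$$\pi_*M(n)=\bigoplus_\omega\omega_*\pi_*(S^{|\omega|}),$$
where each $\omega$ is an iterated Whitehead product of spheres from a single $\Sigma_i$. Thus $\omega$ is an iterated product of classes $f_{P_1},\dots,f_{P_j}$, possibly with repetitions. Let $\operatorname{supp}\omega$ be the union of their supports.

By (5), $e_i$ kills the summand of $\omega$ if $i\in\operatorname{supp}\omega$, and fixes it otherwise. Hence the cube of homotopy groups is
$$A\longmapsto\bigoplus_{\operatorname{supp}\omega\subset A}\pi_*(S^{|\omega|}),$$
with the projections as maps. Taking iterated fibres, the homotopy groups of the total fibre are the sum of the summands with $\operatorname{supp}\omega=[n]$; compare [AS1, §§5–6]. The punctured cube of homotopy groups is a sum of coinduced diagrams, so it has no higher limits, and the homotopy limit of the punctured cube is connected.

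By Theorem 2.2(2), and because $V_i$ contains no edge, the letters $P_1,\dots,P_j$ of $\omega$ are connected in the graph of non-edges. Unjoined blocks have intersecting supports. So $\operatorname{supp}\omega=[n]$ implies $\sum_l(|\operatorname{supp}P_l|-1)\ge n-1$. By (4),
$$|\omega|=1+\sum_{l=1}^j(n_{P_l}-1)\ge1+(n-1)(d-1)+j(k-3)\ge c.$$
Equality holds for $\omega=f_P$ with $\operatorname{supp}P=[n]$. This proves the first assertion.

For the second, consider the inclusion of the immersions of $n$ disjoint discs without $k$-fold points into all their immersions. Its homotopy fibre is $M(n)$ [AS2]. The cube of all immersions is cartesian, so the cube of immersions without $k$-fold points is $c$-cartesian. Weiss's classification of homogeneous functors then shows that $T_n\to T_{n-1}$ is $(c-nm)$-connected [AS1, §2.2]. Finally, $c-nm=n(d-m-1)+k-d-1$. ∎

## 4. $k$-parabolic arrangements

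We have $M_k(W_1\times W_2)=M_k(W_1)\times M_k(W_2)$, and Theorems A(2) and D are compatible with products. So we may assume that $W$ is irreducible. Put $r=k-2$, and let $\operatorname{Des}w$ be the right descent set of $w$.

By the classification, the diagram is a path $1,2,\dots,p$, possibly with one more vertex $0$. This vertex is attached to $b=2$ in type $D$ and to $b=3$ in type $E$. We use this order on $S$; another order only changes signs of generators in Theorem D. Every vertex has at most one larger neighbour.

A cluster not containing $0$ is called an *interval*. We will use the following observation.

> $(*)$ Suppose an interval $C$ has a neighbour smaller than $\min C$. Then $\max C\ge2$. So every interval above $C$ and separated from it has minimum at least $4$, and is not adjacent to $0$.

### 4.1. Cochains and relations

Let $K$ be the complex of subsets of $S$ whose components all have at most $r$ vertices. Put
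$$Y=\bigcup_{I\in K}[0,1]^I\times\{1\}^{S\setminus I},\qquad Y_s=\{x\in Y:x_s=0\},\qquad Y^T=\bigcup_{s\in T}Y_s.$$
Let $\mathcal U$ be obtained from $W\times Y$ by identifying $(w,x)$ with $(ws,x)$ for $x\in Y_s$. This is the standard cubical subdivision of the union of the faces $wW_I$, $I\in K$, of the $W$-permutahedron. Hence $\mathcal U\simeq M_k(W)$, equivariantly [SW, §2].

A cubical cochain on $\mathcal U$ is a family $(c_w)_{w\in W}$ of cochains on $Y$ such that $c_w=c_{ws}$ on $Y_s$. Coboundaries and cup products are computed chamber by chamber.

For $c\in C^*(Y,Y^T)$ and a coset $F$ of $W_{S\setminus T}$, let $c[F]$ be the cochain equal to $c$ on the chambers in $F$ and zero on the others.

Let $\theta_s$ be the $0$-cochain on $Y$ given by the coordinate $x_s$, and put $u_s=\delta\theta_s$. The $u_s$ anticommute and square to zero. Write $u_I$ for their product over $I$ in increasing order. For disjoint $I$ and $J$,
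$$u_I\prod_{s\in J}(1-\theta_s)=0\quad\text{if }I\cup J\notin K.$$
Thus, for a cluster $C$, the cocycle $u_C$ vanishes on $Y^{N[C]}$, and $u_C\theta_s=u_C$ for $s\in N(C)$. Define $y(w,C)$ to be the class of
$$u_C\big[wW_{S\setminus N[C]}\big].$$
The formula for the $W$-action is immediate. We check the relations.

**(R1).** The first part is clear. For $s\in C$, the cochain $u_{C-s}(1-\theta_s)$ vanishes on $Y^{N[C]-s}$ and has coboundary $\pm u_C$. Spread it over the coset
$$wW_{(S\setminus N[C])+s}=wW_{S\setminus N[C]}\sqcup wsW_{S\setminus N[C]}.$$
Its coboundary gives $y(w,C)+y(ws,C)=0$.

**(R2).** We have $\delta\big(u_B\prod_{s\in T\setminus B}\theta_s\big)=\sum_{s\in T\setminus B}u_su_B$. Spread this identity over $wW_{S\setminus T}$.

**(R3).** If $C$ and $C'$ are not separated, then $u_Cu_{C'}=0$. If the cosets are disjoint, the product vanishes on every chamber.

### 4.2. An additive basis

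A *sheet* is a pair $g=(F_g,C_g)$, where $C_g$ is a cluster and $F_g\in W/W_{S\setminus N(C_g)}$. A set $\sigma$ of sheets is *compatible* if its clusters are pairwise separated and its cosets pairwise intersect.

Let $\sigma$ be compatible, and let $I=I_\sigma$ be the union of its clusters. Since the Coxeter complex is flag, the cosets of $\sigma$ have a common element. Their intersection is a coset of
$$W_{S\setminus N(I)}=W_I\times W_{S\setminus N[I]}.$$
It contains a unique element $w_\sigma$ with $I\subset\operatorname{Des}w_\sigma\subset N[I]$. In this way compatible sets correspond bijectively to pairs $(w,I)$, where $I$ is a union of separated clusters and $I\subset\operatorname{Des}w\subset N[I]$.

Put $w_g=w_{\{g\}}$ and $y_g=y(w_g,C_g)$. By (R1), $y(w,C_g)=\pm y_g$ for all $w\in F_g$. Hence $y_\sigma=\prod_{g\in\sigma}y_g$ is represented by
$$\pm u_I\big[w_\sigma W_{S\setminus N[I]}\big].\tag{6}$$

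Call a compatible set $\sigma$ *critical* if it is empty, or if its clusters are intervals $C_1<\dots<C_t$ and the set $T=\operatorname{Des}w_\sigma$ satisfies:

- **(a)** $T$ contains a neighbour of $C_1$ that is smaller than $\min C_1$.
- **(b)** For each $i\ge2$, the vertex $\min C_i-1$ lies in $T\setminus N(C_{i-1})$.

A sheet $g$ is *basic* if $\{g\}$ is critical. Equivalently, $\min\operatorname{Des}w_g\notin C_g$.

**Lemma 4.1.** The $y_\sigma$ with $\sigma$ critical form a basis of $H^*(\mathcal U;\mathbb Z)$.

*Proof.* We first compute $H^*(Y,Y^T)$. Deforming the coordinates outside $T$ to $1$ identifies it with the cohomology of the complex $R_T$ with basis
$$u_I\prod_{s\in T\setminus I}\theta_s,\qquad I\in K,\ I\subset T.$$
We have $R_\emptyset=\mathbb Z$. For $T\ne\emptyset$, let $v=\min T$. The sets $I$ with $I+v\notin K$ span a subcomplex. The quotient is acyclic, being the augmented cochain complex of a cone with apex $v$.

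The vertex $v$ has at most one neighbour in $T$. So $I+v\notin K$ exactly when $I$ has a component $C$ of size $r$ adjacent to $v$, and this component is unique. Hence
$$H^*(R_T)=\bigoplus_C u_C\cdot H^*(R_{T\setminus N[C]}),$$
where $C$ runs over the clusters in $T-v$ adjacent to $v$.

Iterate, putting $T_1=T$ and $T_{i+1}=T_i\setminus N[C_i]$. We obtain a basis consisting of the classes $u_{C_1\cup\dots\cup C_t}$, where $C_i\subset T_i-v_i$ is a cluster adjacent to $v_i=\min T_i$, and $T_{t+1}=\emptyset$.

We claim that these are exactly the sequences of separated intervals $C_1<\dots<C_t$ that satisfy (a), (b) and $I\subset T\subset N[I]$, where $I$ is their union.

In one direction, $v_i<\min C_i$, so the $C_i$ are intervals. The $v_i$ increase, and $v_i=\min C_i-1$ unless $i=1$ and $v_1=0$. In that exceptional case $b\in C_1$, so a separated interval below $C_1$ could only be $\{1\}$. This is impossible, because $\min C_i>v_i\ge1$ for $i\ge2$. So the intervals increase, and (a) and (b) hold. In the other direction, (a), (b) and $(*)$ give $\min T\in N(C_1)$ and $\min T_i=\min C_i-1$ for $i\ge2$. This proves the claim.

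Now list $W$ as $w_1,w_2,\dots$ by nondecreasing length, and let $\mathcal U_j$ be the union of the first $j$ chambers. The chamber $w_j$ meets $\mathcal U_{j-1}$ in $Y^{\operatorname{Des}w_j}$ [D, §8.1]. So
$$H^*(\mathcal U_j,\mathcal U_{j-1})=H^*(Y,Y^{\operatorname{Des}w_j}).$$

In (6), $w_\sigma$ is the shortest element of its coset. So the cocycles (6) with $\sigma$ critical and $w_\sigma=w_j$ vanish on $\mathcal U_{j-1}$. By the computation above, they restrict to a basis of $H^*(\mathcal U_j,\mathcal U_{j-1})$.

All these cocycles are defined on the whole of $\mathcal U$. By induction on $j$, the long exact sequences of the pairs break into short exact sequences, and the cocycles with $w_\sigma\in\{w_1,\dots,w_j\}$ give a basis of $H^*(\mathcal U_j)$. ∎

### 4.3. The critical sets form a flag complex

**Lemma 4.2.** Let $\sigma$ be compatible, $\tau\subset\sigma$ and $x\in N(I_\tau)$. If $x\in\operatorname{Des}w_\sigma$, then $x\in\operatorname{Des}w_\tau$. The converse holds if no component of $S\setminus N[I_\tau]$ adjacent to $x$ meets $N[I_\sigma\setminus I_\tau]$.

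*Proof.* We have $w_\sigma=w_\tau z$ with $z\in W_{S\setminus N[I_\tau]}$. Write $\alpha_s$ for the simple roots. Then $z\alpha_x=\alpha_x+\gamma$, where $\gamma$ is a nonnegative combination of the $\alpha_s$ with $s\notin N[I_\tau]$. The element $w_\tau$ keeps these roots positive. So $w_\tau\alpha_x>0$ implies $w_\sigma\alpha_x>0$, which is the first claim.

Also $\operatorname{Des}z=\operatorname{Des}w_\sigma\setminus N[I_\tau]\subset N[I_\sigma\setminus I_\tau]$. Under the extra hypothesis, the factors of $z$ in the components adjacent to $x$ have no descents, so they are trivial. Then $\gamma=0$, and the converse follows. ∎

**Lemma 4.3.** The critical sets form a flag complex $L$ on the basic sheets.

*Proof.* By the first part of Lemma 4.2, conditions (a) and (b) pass to subsets. If the first interval is removed, (b) supplies (a) for the new first interval.

Conversely, suppose that all subsets of $\sigma$ of size at most two are critical. Then $\sigma=\{g_1,\dots,g_t\}$ is compatible, with intervals $C_1<\dots<C_t$. We apply the second part of Lemma 4.2, using $(*)$.

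For (a), take $\tau=\{g_1\}$ and a vertex $x$ witnessing (a) for $\tau$. The components adjacent to $x$ lie below $C_1$, so they miss $N[C_j]$ for $j\ge2$.

For (b), take $\tau=\{g_{i-1},g_i\}$ and $x=\min C_i-1$. A component adjacent to $x$ lies strictly between $C_{i-1}$ and $C_i$, so it misses $N[C_j]$ for the other $j$.

In both cases $x\in\operatorname{Des}w_\sigma$, so $\sigma$ is critical. ∎

### 4.4. Straightening

The next two lemmas use only (R1)–(R3). They therefore hold in the abstract ring presented in Theorem D.

**Lemma 4.4.** Every $y_g$ is an integral combination of the $y_h$ with $h$ basic.

*Proof.* Let $g$ be non-basic. Put $w=w_g$, $C=C_g$, $T=\operatorname{Des}w$ and $v=\min T$. Then $v\in C$. Put $B=C-v$.

We check that (R2) applies to $B\subset T$. If $r\ge2$, the only neighbour of $v$ in $T$ lies in $B$, so $B$ is connected and $T\subset N[B]$. If $r=1$, then $T$ is a vertex or an edge. In both cases the hypothesis of (R2) holds.

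Take (R2) at $w$, with each $z$ of minimal length in its coset. The term with $s=v$ and $z=1$ is $\pm y_g$. The other terms with $z=1$ are basic, since $v\notin B+s$. The terms with $z\ne1$ belong to sheets $h$ with $\ell(w_h)\ge\ell(wz)>\ell(w)$. The lemma follows by downward induction on $\ell(w_g)$. ∎

For a sheet $h$ put $\rho(h)=(\min C_h,\ell(w_h))$, and compare these pairs lexicographically. Order the basic sheets so that $h'<h$ whenever $\rho(h')>\rho(h)$.

**Lemma 4.5.** With this order, (G2) holds.

*Proof.* Squares and products of incompatible sheets vanish by (R3).

Fix a basic sheet $g$. Let $\Gamma$ be the set of all sheets, basic or not, that are compatible with $g$ and whose cluster is an interval above $C_g$. For $h\in\Gamma$, the pair $\{g,h\}$ satisfies (a), as in the proof of Lemma 4.3. It suffices to prove the following claim and iterate it.

> If $h\in\Gamma$ and $\{g,h\}$ fails (b), then $y_gy_h$ is a combination of products $y_gy_{h'}$ with $h'\in\Gamma$ and $\rho(h')>\rho(h)$.

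Write $C=C_h=\{a+1,\dots,a+r\}$ and $w=w_{\{g,h\}}$. By $(*)$, $0\notin N(C)$. Take (R2) at $w$ with $B=C-(a+1)$ and $T=N[C]-a$, and multiply it by $y_g$. By (R3), only sheets in $\Gamma$ survive.

The terms with cluster $\{a+2,\dots,a+r+1\}$, if there are any, have larger $\rho$. The remaining terms belong to the distinct sheets
$$h_z=(wzW_{S\setminus N(C)},C),\qquad z\in W_{S\setminus T}/W_{S\setminus N[C]},$$
and $h_1=h$.

Suppose $h_z$ is compatible with $g$. Then $z\in W_{S\setminus N(C_g)}W_{S\setminus N(C)}$. By the deletion condition, $z$ has a reduced word consisting of a word in $S\setminus N(C_g)$ followed by a word in $S\setminus N(C)$. All its letters lie outside $T$.

We can drop the second word without changing $h_z$. We can also drop the letters in $C_g$, since they commute with $S\setminus N[C_g]$ and lie outside $N[C]$. So we may assume that $z\in W_Z$, where $Z=S\setminus(T\cup N[C_g])$.

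Now $\operatorname{Des}w\subset N[C_g]\cup T\cup\{a\}$. The failure of (b) means that $a\in N(C_g)$ or $a\notin\operatorname{Des}w$. So $w$ has no descent in $Z$, and $wz\ge w$ in the Bruhat order.

Projection to minimal coset representatives for $W_{S\setminus N(C)}$ preserves the Bruhat order [BjB, Proposition 2.5.1]. The element $w_{h_z}$ is the minimal representative times the longest element of $W_C$. Hence $\ell(w_{h_z})>\ell(w_h)$ whenever $h_z\ne h$. This proves the claim. ∎

### 4.5. Completion of the proofs

*Proof of Theorem D.* By §4.1, the abstract ring maps to $H^*(M_k(W);\mathbb Z)$. By Lemmas 4.3–4.5, it is spanned by the $y_\sigma$ with $\sigma\in L$. By Lemma 4.1, these elements map to a basis. So the map is an isomorphism, and the basic sheets give a flag basis. Koszulness follows from Lemma 2.1. Type $A$ covers $M_1^{(k)}(n)$, and the case $d\ge2$ was treated in §3. ∎

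*Proof of the rest of Theorem A.* Let $k\ge4$. The space $M_k(W)$ is the complement of subspaces of codimension $r+1$, so it is $(r-1)$-connected. The classes $y_g$ of the basic sheets form a basis of $H^r$. The Hurewicz theorem therefore supplies dual classes $f_g\in\pi_r$.

Apply Theorem 2.2 with each $V_i$ a single vertex. Since $\mu_V(z)=\sum_i\beta_{ir}(-z^{k-3})^i$, this proves part (2) for $k\ge4$. For $k=3$, apply Proposition 2.3.

Finally, part (1) for $d=1$ is the case $W=S_n$ of part (2). Indeed, the Betti number formula in [SW, §6.1] is the expansion of (1) at $q=1$. ∎
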